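\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dcm}{\mathbf{DCM}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}

\begin{document}

\title{Distances in the disjoint compatibility graph\\ of non-crossing matchings\\ of points in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two non-crossing perfect matchings of $2k$ points in convex position are \emph{disjoint compatible} if they share no edge and their union has no crossing. Aichholzer, Asinowski and Miltzow proved that for $k\ge 9$ the graph of this relation consists of small components, medium components, and a single big component. We determine the diameter of the big component up to an additive constant. It is $2\log_\psi k+O(1)$, where $\psi=1.4655\ldots$ is the real root of $x^3=x^2+1$. With the same precision we find the distance from each matching in this component to the matchings that use only boundary edges. As a consequence, almost all pairs of matchings are at distance $2\log_\psi\log k+O(1)$.
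\end{abstract}

\section{Introduction}
\subsection{Basic definitions and main results}

Fix a set $X$ of $2k$ points $P_1,\dots,P_{2k}$ in convex position, numbered clockwise. By a \emph{matching} we mean a perfect matching of $X$ by pairwise non-crossing segments; its \emph{size} is $k$. Two matchings are adjacent in the \emph{disjoint compatibility graph} $\dcm_k$ if they share no edge and their union has no crossing. A move along an edge of $\dcm_k$ is a \emph{step}. A \emph{boundary edge} joins two consecutive points. The two matchings that consist of boundary edges are the \emph{rings}.

The main theorem of Aichholzer, Asinowski and Miltzow~\cite{aam} says that for $k\ge9$ the graph $\dcm_k$ has, up to isomorphism, three components: a small, a medium and a big one. The big component occurs only once, and it contains the rings and almost all other matchings. This tells which matchings can be transformed into each other, but not how many steps are needed. The explicit descriptions in~\cite{aam} show that small and medium components have diameter at most $5$. We answer the question for the big component.

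\emph{Throughout, $\psi=1.4655\ldots$ is the real number with $\psi^3=\psi^2+1$.}

\begin{theorem}\label{thm:diam}
For $k\ge 9$, the big component of $\dcm_k$ has diameter $2\log_\psi k+O(1)$ and radius $\log_\psi k+O(1)$.
\end{theorem}

Behind this is a formula for individual matchings. The edges of a matching $M$ cut the convex hull of $X$ into \emph{faces}. A \emph{ladder of length $n$} is a sequence of $n$ distinct faces in which consecutive faces share an edge, and each face contains exactly three edges of $M$, at least one of them a boundary edge. Let $\lambda(M)$ be the greatest length of a ladder in $M$, or $0$ if there is none.

\begin{theorem}\label{thm:ring}
Let $k\ge9$. For every matching $M$ in the big component of $\dcm_k$, the distance from $M$ to the rings is $\log_\psi(1+\lambda(M))+O(1)$.
\end{theorem}

\begin{theorem}\label{thm:random}
With probability tending to $1$ as $k\to\infty$, two independent uniformly random matchings of size $k$ are at distance $2\log_\psi\log k+O(1)$.
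\end{theorem}

In all three theorems, $O(1)$ is bounded in absolute value by an absolute constant. The number $\psi$ arises as follows. A ladder is destroyed fastest by small configurations that start the construction of a copy of themselves in every step. A construction takes three steps, so their number follows the recurrence $a_t=a_{t-1}+a_{t-3}$ of Narayana's cows~\cite[A000930]{oeis}.

\subsection{Background and motivation}

Disjoint compatibility was studied for point sets in general position by Aichholzer et al.~\cite{abd}. They conjectured that no matching of even size is isolated, and Ishaque, Souvaine and T\'oth~\cite{ist} proved this. The closest work to ours is~\cite{aam}. There, connectivity of the big component is proved by induction on $k$, and no bound on distances is stated. We are not aware of any later bound on the diameter of this component.

Diameters are known for related graphs. If a step replaces exactly two edges, the diameter in convex position is $k-1$, by a result of Hernando, Hurtado and Noy~\cite{hhn}. If common edges are allowed, the diameter is $O(\log k)$ in general position~\cite{abd}, and it can be $\Omega(\log k/\log\log k)$~\cite{razen}. In convex position it is then at most $2$, since a ring crosses nothing. Thus the growth in Theorem~\ref{thm:diam} is due entirely to the rule that every edge changes in every step. Aichholzer, Obmann, Pat\'ak, Perz, Tkadlec and Vogtenhuber~\cite{aop} joined two matchings when both are disjoint compatible with a common spanning tree. For at least ten points in convex position, that graph has diameter $4$ or $5$.

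We use the classification from~\cite{aam}, stated as Theorem~\ref{thm:aam} below. We also take from~\cite{aam} flippable partitions, strip drawings, and the idea of letting part of a matching oscillate while an odd closed walk is performed on the rest. The local flips listed in Section~\ref{sec:lower} appear there in the analysis of medium components. Sorting boundary edges by parity, as in Lemma~\ref{lem:rings}, is also done in~\cite{aop}.

\subsection{Outline of the paper}

Section~\ref{sec:def} sets up the tools. In Section~\ref{sec:lower} we show that ladders cannot be destroyed quickly, which gives the lower bounds in Theorems~\ref{thm:diam} and~\ref{thm:ring}. Section~\ref{sec:upper} gives the matching upper bounds. In Section~\ref{sec:conc} we prove Theorem~\ref{thm:random} and pose some problems.

\section{Further definitions and basic results}\label{sec:def}

\subsection{Tilings}

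A subset $Y\subseteq X$ with $2s$ points has \emph{size} $s$. It is again in convex position, so all our notions apply to it. Its \emph{sides} are those of its convex hull. The \emph{pocket} behind a side is the possibly empty set of points of $X\setminus Y$ that this side cuts off. Two disjoint sets are \emph{non-crossing} if one lies in a single pocket of the other; this relation is symmetric. An \emph{arc} is a set of consecutive points.

A \emph{tiling} of $M$ is a non-crossing partition of $X$ into sets of size at least $2$, called \emph{tiles}, on each of which $M$ induces a ring. We write $\|Z\|$ for the size of a tile $Z$. Tiles of size $2$ and $3$ are \emph{pairs} and \emph{triples}. A side of a tile is \emph{closed} if it is an edge of $M$, and \emph{open} otherwise. \emph{Flipping} a tile exchanges its open and closed sides. Tilings are the flippable partitions of~\cite{aam}: the matchings adjacent to $M$ are exactly those obtained by flipping all tiles of some tiling. The \emph{surplus} of a tiling is $\sum_Z(\|Z\|-2)$. A tile can be cut into smaller tiles of any sizes, each at least $2$, by grouping consecutive edges.

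Suppose that $X$ is partitioned into non-crossing parts and no edge joins different parts. Then walks of equal length on the parts combine into a walk on $X$. A tile can wait for any number of steps by being flipped in each of them; we say that it \emph{oscillates}. \emph{Whenever we operate on some of the tiles, all the others oscillate.} After an even number of steps they are unchanged.

The labels along a tile alternate in parity. Hence all its closed sides, traversed clockwise, start at labels of one parity, the \emph{type} of the tile. Flipping changes the type.

Two tiles are \emph{neighbors} if they lie in the same pocket of every third tile. Each of them \emph{faces} the other with the side behind which the other lies. Two tiles \emph{touch} if they contain consecutive points of $X$; they are then neighbors. A family of tiles is \emph{connected} if it is connected under touching.

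\begin{observation}\label{obs:tiles}\mbox{}
\begin{enumerate}
\item If a family of tiles is connected under the neighbor relation, its union is non-crossing with every other tile. The unions of disjoint connected families are non-crossing.
\item Two neighbors have the same type if and only if their facing sides are both open or both closed.
\item \emph{(Merging.)} After at most one step, two neighbors of the same type can be united into one tile.
\item \emph{(Dissolving.)} Let a pair $Z$ have neighbors $W,W'$ behind two opposite sides, both of the type opposite to that of $Z$. After at most one step, $Z$ can be removed by adding one of its edges to $W$ and the other to $W'$.
\end{enumerate}
\end{observation}

\begin{proof}
The first claim in 1 follows from the definition. For the second, let $A,B$ be the two unions. Each tile in $A$ lies in one pocket of $B$, and touching tiles lie in the same pocket. For 2, let the facing side of one tile start at $P_a$, and let $P_{a'},P_{b'}$ be the first and last points of the other tile in this pocket. The points strictly between $P_a$ and $P_{a'}$ form a union of tiles, and so do the points from $P_{a'}$ to $P_{b'}$. Hence $b'\equiv a\pmod 2$, and the other facing side starts at $P_{b'}$. For 3, wait until both facing sides are open. For 4, wait until the two sides of $Z$ are closed.
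\end{proof}

\subsection{Strip words}

We draw two disjoint arcs on an upper and a lower horizontal line and read the edges on them from left to right. The letter $\D$ is an edge joining the two lines. The letters $\p$ and $\m$ are edges joining consecutive points of the upper and of the lower line. These are \emph{B-edges}, and $b$ denotes either kind. The letter $\K$ is a \emph{block}, that is, two nested edges on four consecutive points of one line. Letters that lie on different lines commute. Brackets mark tiles. If $S$ is a word of B-edges, flipping acts by
\begin{equation}\label{eq:flips}
[\D S]\leftrightarrow[S\D]\quad(S\text{ non-empty}),\qquad
[\D S\D]\leftrightarrow[S\p\m],\qquad
[\p\p],\,[\m\m]\leftrightarrow[\K].
\end{equation}
A ladder of length $n$ is a word $\D b_1\D b_2\cdots\D b_n\D$ on two arcs of $X$.

\subsection{Regular matchings}

We call a matching \emph{regular} if its size is at least $9$ and it lies in the big component.

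\begin{theorem}[Aichholzer, Asinowski, Miltzow~\cite{aam}]\label{thm:aam}
Let $k\ge9$.
\begin{enumerate}
\item The big component contains the rings and is not bipartite.
\item A matching that has a tiling of surplus at least $3$ is regular.
\item The matchings $S\,\D b\,\D b\cdots\D b$, where $S$ consists of $2$, $3$ or $4$ B-edges, are not regular.
\item Only $O(3.1^k)$ of the $C_k=\frac1{k+1}\binom{2k}{k}$ matchings are not regular.
\end{enumerate}
\end{theorem}

Parts 2 and 3 are read off from the classification as follows. Every edge of a small or medium component is incident with what~\cite{aam} calls a DB-, DBD- or EDB-matching. All tilings of these matchings are listed in Sections~3 and~4 of~\cite{aam}. Apart from pairs, such a tiling contains at most two triples or else one tile of size $4$. The matchings in part~3 are DB-, DBDL- and EDB-matchings, respectively.

In a finite connected non-bipartite graph, any two vertices are joined by walks of all sufficiently large lengths. This gives the following.

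\begin{observation}\label{obs:finite}
For each $s$ there is $t_0$ such that any two regular matchings of a set of size at most $s$ are joined by a walk of every length $t\ge t_0$.
\end{observation}

\begin{lemma}\label{lem:rings}
If $M$ has a tiling in which all tiles have size at least $9$, then $M$ is at distance $O(1)$ from the rings.
\end{lemma}

\begin{proof}
Cut the tiles into tiles of sizes between $9$ and $17$. By Observation~\ref{obs:finite}, we can give them all the same type in $O(1)$ steps. Now all boundary edges of the matching belong to one ring, so the matching is adjacent to the other ring.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Ladders survive}

\begin{proposition}\label{prop:survive}
Let $M$ contain a ladder of length $n$ on the arcs $U$ and $V$. If $21\psi^t\le n$, then every matching reached from $M$ in $t$ steps has an edge joining $U$ to $V$.
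\end{proposition}

\begin{proof}
A \emph{corridor} is a word $\D F_1\D F_2\cdots\D F_r\D$ on a subarc of $U$ and a subarc of $V$. The displayed letters $\D$ are its \emph{rungs}, and each \emph{cell} $F_i$ is one of the following:
\begin{itemize}
\item a \emph{simple} cell $b$, of weight $0$;
\item a cell $H\in\{\p\p\m,\ \m\m\p\}$, of weight $1$;
\item a cell $\D$, $\K b$ or $b\K$, of weight $\psi$.
\end{itemize}
The \emph{potential} of a corridor is $\psi^2$ plus the total weight of its cells. We follow a family of disjoint corridors, starting with the given ladder, and denote its total potential by $\Phi$. We claim that in any step the family can be updated so that the new potential is at most $\psi\Phi$ and the number of cells drops by at most $3\psi\Phi$.

It suffices to consider one corridor, of total weight $w$, and the tiling used in the step. The tile of a rung lies in one of the two faces at this rung. We say that the cell on that side, if there is one, \emph{takes} the rung. A cell together with the rungs that it takes is a union of tiles. If a cell of weight $w_i$ takes $\tau_i$ rungs, give it the \emph{credit} $\psi w_i+\tau_i-1$. There are $r+1$ rungs, so the total credit is at most $\psi w+1$.

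Cells of weight $0$ or $\psi$ have no tiling on their own, so they take at least one rung. Table~\ref{tab:cells} lists all possibilities. In its fourth row, the edges $\D\p\p\m$ form a ring of size $4$, which has three tilings. By~\eqref{eq:flips} they give
\[
[\D\p\p\m]\to\p\p\m\D,\qquad [\D\p][\p\m]\to\p\D\D\D,\qquad [\D\m][\p\p]\to\m\D\K .
\]
We read the second result as a simple cell, a rung, a cell $\D$ and a rung.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}\hline
Cell & Rungs taken & Credit & Result\\ \hline
$b$ & $1$ & $0$ & $b\D$\\
$b$ & $2$ & $1$ & $H$\\
$H$ & $0$ & $\psi-1$ & $\D b\D$\\
$H$ & $1$ & $\psi$ & $H\D$, \ $b\D\D\D$ \ or \ $b\D\K$\\
$H$ & $2$ & $\psi+1$ & not needed\\
weight $\psi$ & $1$ or $2$ & $\ge\psi^2$ & not needed\\ \hline
\end{tabular}
\caption{One step in a corridor. If one rung is taken, it is shown as the left one.}\label{tab:cells}
\end{table}

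A cell with result $b\D\K$ \emph{spills} into the next cell on the side of $\K$, if there is one. That cell has taken the rung between them. Form \emph{groups} of cells as the connected components of the spilling relation. Call a group \emph{lost} if its total credit is at least $\psi^2$. All credits are non-negative and $\psi+1>\psi^2$. Hence a group that is not lost is either a single cell from the first four rows, or a spilling cell together with a simple cell that takes one rung. In the latter case the credit is $\psi$ and the result is $b\,\D\,(\K b)\,\D$, up to reflection.

Thus a group that is not lost produces at least as many cells as it had, and their total weight is at most its credit. When two such groups meet at a rung, the result of the group that took the rung ends there with a cell, and the result of the other ends with a rung. So a maximal sequence of groups that are not lost yields a corridor, or nothing, after we delete at most one cell or spilled block at each end.

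If $d$ groups are lost, we obtain at most $d+1$ corridors. Each lost group pays $\psi^2$ out of its credit, so the new potential is at most
\[
\psi^2+(\psi w+1)=\psi(\psi^2+w)=\psi\Phi .
\]
A lost group of $j$ cells contains at least $j-1$ spilling cells, so $j$ is at most twice its credit. Hence lost groups contain at most $2\psi\Phi$ cells. We deleted at most $2(d+1)\le\psi^2(d+1)\le\psi\Phi$ further cells. This proves the claim.

Initially $\Phi=\psi^2$. Since $\psi-1=\psi^{-2}$, the number of cells drops in $t$ steps by at most
\[
3\psi^3(1+\psi+\dots+\psi^{t-1})<3\psi^5\psi^t<21\psi^t\le n .
\]
So some corridor remains, and its rungs join $U$ to $V$.
\end{proof}

\subsection{The lower bounds in Theorems~\ref{thm:diam} and~\ref{thm:ring}}

If $\lambda(M)\ge3$, apply Proposition~\ref{prop:survive} to a longest ladder without its first and last faces. An edge joining its two arcs is not a boundary edge. Hence at least $\log_\psi((\lambda(M)-2)/21)$ steps are needed to reach a ring. This is the lower bound in Theorem~\ref{thm:ring}.

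\begin{corollary}\label{cor:cross}
Let $U,U',V,V'$ be disjoint arcs in this cyclic order. If $M$ has a ladder of length $n$ on $U,V$, and $N$ has a ladder of length $n$ on $U',V'$, then $M$ and $N$ are at distance at least $2\log_\psi n-O(1)$.
\end{corollary}

\begin{proof}
A path of length $d$ from $M$ to $N$ has a vertex within distance $\lceil d/2\rceil$ of both ends. This matching cannot join both $U$ to $V$ and $U'$ to $V'$. Thus $21\psi^{\lceil d/2\rceil}>n$.
\end{proof}

Let $n$ be the largest odd integer with $4n+2\le k$. Take consecutive arcs $U,U',V,V'$ with $3n+1$, $3n+1$, $n+1$ and $n+1$ points. Let $M$ consist of the ladder $(\D\p)^n\D$ on $U,V$ and of boundary edges on the two remaining arcs, which have an even number of points. Define $N$ in the same way from $U',V'$. Each of these matchings is tiled by $[\D\p]\cdots[\D\p][\D\p\D]$ and the two remaining arcs. For large $k$ both are therefore regular, by Theorem~\ref{thm:aam}(2). By Corollary~\ref{cor:cross}, the diameter is at least $2\log_\psi k-O(1)$. The radius is at least half of that.

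\section{Upper bounds}\label{sec:upper}

\subsection{Survey of the proof}

A tile is \emph{plain} if it satisfies all of the following:
\begin{itemize}
\item it is a pair;
\item no two of its opposite pockets are both non-empty;
\item each non-empty pocket contains exactly one of its neighbors, and this neighbor has the opposite type.
\end{itemize}
A plain tile has at most two neighbors and touches each of them. Flipping all tiles preserves plainness. A \emph{chain} is a sequence of distinct plain tiles in which consecutive tiles are neighbors. On its own points and read in a suitable direction, a chain is a word $[\D b_1]\cdots[\D b_n]$. Nothing is attached to it except at its end tiles, so $n\le\lambda(M)+3$. The \emph{complexity} of a tiling is the total size of its non-plain tiles.

The following two propositions are proved in Sections~\ref{sec:split} and~\ref{sec:short}. Their implied constants depend only on $s$ and on $c$, respectively.

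\begin{proposition}\label{prop:split}
Let a regular matching $M$ have a tiling in which tiles have size at most $s$ and chains have at most $L$ tiles, $L\ge1$. Then $X$ has a non-crossing partition into unions of tiles, each of size $O(L)$, such that on each part the matching is regular and the tiling has complexity $O(1)$.
\end{proposition}

\begin{proposition}\label{prop:short}
Let a regular matching of size $k$ have a tiling of complexity at most $c$. Then in $\log_\psi k+O(1)$ steps we can reach a matching with a tiling in which all tiles have size $O(1)$ and all chains have $O(1)$ tiles.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:diam} and~\ref{thm:ring}]
Let $M$ be regular. Take a tiling of $M$ into pairs and triples, and apply Proposition~\ref{prop:split} with $L=\lambda(M)+3$. Apply Proposition~\ref{prop:short} to each part, and then Proposition~\ref{prop:split} to the result. The new parts are regular and of bounded size, so each can be turned into a ring in $O(1)$ steps. All parts are treated in parallel, and those that finish early oscillate. Lemma~\ref{lem:rings} completes a walk from $M$ to a ring of length at most $\log_\psi(1+\lambda(M))+O(1)$. Finally, $\lambda(M)\le k$ and the two rings are adjacent, which gives the bounds on the radius and the diameter.
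\end{proof}

\subsection{Splitting into parts (proof of Proposition~\ref{prop:split})}\label{sec:split}

A \emph{defect} is a connected family of at most three tiles, not all plain, on whose union a tiling of positive surplus can be reached in at most one step.

Every non-plain tile $Z$ belongs to a defect. If $\|Z\|\ge3$, take $Z$ alone. If some pocket of $Z$ contains several neighbors, take $Z$ and the first two of them. These three tiles are mutual neighbors and form a connected family, and two of them can be merged. Otherwise $Z$ touches all its neighbors. Then either it can be merged with one of them, or it can be dissolved into two of them.

Choose a maximal family of disjoint defects. In the touching graph, which has degree at most $4s$, every non-plain tile is within distance $2$ of a chosen defect. If fewer than five defects were chosen, there are $O(1)$ non-plain tiles and $O(1)$ maximal chains, and we take $X$ as the only part.

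Otherwise assign each tile to a nearest chosen defect, breaking ties by a fixed order of the defects. This divides the tiles into connected \emph{regions}. Each region consists of $O(1)$ non-plain tiles and $O(1)$ chains. Hence it has size $O(L)$ and touches $O(1)$ other regions.

A connected graph of bounded degree with at least five vertices can be partitioned into connected sets of between $5$ and $O(1)$ vertices. Indeed, in a rooted spanning tree repeatedly cut off a minimal subtree with at least five vertices, and add the remainder to an adjacent set. Group the regions in this way, and take the unions of the groups as the parts. They are non-crossing by Observation~\ref{obs:tiles}(1).

Each part has size at least $10$ and contains five disjoint defects. After one step it has a tiling of surplus at least $5$, so it is regular by Theorem~\ref{thm:aam}(2). A plain tile whose neighbors lie in its own part is plain in the tiling of that part. This covers all but $O(1)$ tiles of the part. \hfill\qed

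\subsection{Moving edges over long distances}

A \emph{track} is a sequence of distinct tiles $Z_0,\dots,Z_n$, $n\ge1$, with two properties. Consecutive tiles are neighbors of opposite types. For $0<i<n$, the tile $Z_i$ is a pair that faces $Z_{i-1}$ and $Z_{i+1}$ with two consecutive sides.

Suppose that $\|Z_0\|\ge3$. After at most one step, $Z_0$ faces $Z_1$ with a closed side. By Observation~\ref{obs:tiles}(2), every $Z_i$ then faces $Z_{i+1}$ with a closed side. On the points of the track we can now change the tiling without changing the matching:
\[
[S\D][b\D]\cdots[b\D][S']\quad\text{becomes}\quad[S][\D b]\cdots[\D b][\D S'],
\]
where $S,S'$ are words of B-edges. The result is a track whose first tile has lost an edge and whose last tile has gained one. We call this a \emph{transfer}.

\begin{lemma}\label{lem:gather}
Let $M$ be regular, of size $k\ge100$, with a given tiling. In $O(1)$ steps we can reach a tiling that has a tile of size at least $5$. The complexity grows by $O(1)$.
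\end{lemma}

\begin{proof}
Let $Q$ be a largest tile, and suppose $\|Q\|\le4$. We show how to obtain a larger tile in $O(1)$ steps. This has to be done at most three times.

\smallskip\noindent\textbf{Case 1: some tile other than $Q$ is not plain.}
Take a shortest sequence of neighbors $Q=Z_0,\dots,Z_n=Z$ leading to such a tile. If $n=1$ and $Z$ has the type of $Q$, merge them. Otherwise the sequence is a track. It suffices to enlarge $Q$ directly, or to obtain a track from $Q$ to a tile of size at least $3$ and make a transfer towards $Q$. So let $Z$ be a pair, and use the first of the following that applies.
\begin{enumerate}
\item[(a)] $Z$ has a neighbor of its own type. Merge the two.
\item[(b)] $Z$ has neighbors $W,W'$ behind opposite sides. Choose $W=Z_{n-1}$ if $Z_{n-1}$ lies behind one of these sides. Dissolve $Z$. If $W\ne Z_{n-1}$, the enlarged $W$ and $Z_{n-1}$ are now neighbors of the same type, and we merge them. In both cases $Z_{n-1}$ has grown.
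\item[(c)] Some pocket of $Z$ contains two of its neighbors. They are neighbors of each other and have the same type. Merge them, choosing $Z_{n-1}$ as one of them if it lies in this pocket. Either $Z_{n-1}$ has grown, or the merged tile extends the track beyond $Z$.
\end{enumerate}

\noindent\textbf{Case 2: all tiles other than $Q$ are plain.}
They form at most eight chains attached to $Q$, and the longest has at least six tiles. Together with $Q$ it forms a track. Make $\|Q\|-2\le2$ transfers along this track, away from $Q$. Its last tile $Q'$ is now an arc of size $\|Q\|$. If all tiles other than $Q'$ were plain, they would form a single chain. The current matching or its flip would then be as in Theorem~\ref{thm:aam}(3), which is impossible. Hence Case~1 applies to $Q'$.

\smallskip
Each merging or dissolving affects the plainness of $O(1)$ tiles. In each transfer, all but $O(1)$ tiles of the track are plain both before and after, and only $O(1)$ tiles off the track are affected. So the complexity grows by $O(1)$.
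\end{proof}

The next lemma lets a large tile act at a distance and leave no other trace.

\begin{lemma}\label{lem:remote}
Let $Z_0,\dots,Z_n$ be a track with $\|Z_0\|\ge5$. Let $W$ be the union of a connected family of tiles that contains $Z_n$ and no other tile of the track. Suppose that the size of $W$ is between $9$ and $s$. Then in an even number of steps, bounded in terms of $s$, we can replace the matching on $W$ by the ring on $W$ that has the type of $Z_n$, leaving the rest unchanged.
\end{lemma}

\begin{proof}
Let $M$ be the given matching and $M^*$ the desired one. In $M^*$, the sequence $Z_0,\dots,Z_{n-1},W$ is a track. Starting from each of $M$ and $M^*$, make three transfers away from $Z_0$. The two processes take the same number of steps, at most three, and they act identically on the first $n$ tiles of the track. So the two results agree outside the set $W^+$ formed by $W$ and the six transferred points. This set is non-crossing with all remaining tiles.

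On $W^+$ both results have a tiling with a tile of size at least $5$, so both are regular there. By Observation~\ref{obs:finite} they are joined by a walk of bounded even length, during which the remaining tiles oscillate. Follow the first process, then this walk, and then the second process backwards.
\end{proof}

\subsection{Destroying a chain}

\begin{lemma}\label{lem:melt}
Let $n$ be sufficiently large. In the word $[\D b_1]\cdots[\D b_n]$ one can choose two disjoint groups of five consecutive tiles with the following property. Suppose that each group is replaced by a single tile $[\D S]$ on the same points, where $S$ consists of nine B-edges. Then in at most $\log_\psi n$ steps we can reach a tiling in which all tiles have size $O(1)$ and all chains have $O(1)$ tiles.
\end{lemma}

\begin{proof}
We maintain a set of \emph{active} points. A union of tiles that is an arc of the active set may be \emph{parked}: it leaves the active set and oscillates until the end. No parked tile separates the points that remain active. Call a tile \emph{even} or \emph{odd} according to the parity of its type plus the number of steps made so far. This does not change under oscillation.

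The active word consists of cells separated by rungs, and cells take rungs as in Section~\ref{sec:lower}. Most cells are simple. Some are \emph{pumps}, which never take a rung, and some are pumps under construction. The simple cells outside the two outermost pumps form the two \emph{stubs}. The other simple cells form maximal sequences called \emph{runs}. A run is \emph{ripe} if a pump follows it immediately on the right.

Let $A$ be a large absolute constant, and let $T$ be the largest integer with $n\psi^{-T}\ge A$. We make $T\le\log_\psi n$ steps.

\smallskip\noindent\textbf{Start.}
Park the triple $[\D b_1\D]$, so that the active word begins and ends with a simple cell. Each of the two words $S$ has at least two B-edges on each line, and at least five on one line. Keep two adjacent B-edges of that line, at one end of $S$, and park the rest of $S$ as one tile on each line. The two resulting cells are the first pumps. Choose the groups so that each stub has $2T+10$ cells. The run between the pumps then has $r_0\ge n/2$ cells.

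\smallskip\noindent\textbf{Pumps.}
In each step the two simple cells $u,v$ next to a pump take its rungs. If the content $I$ of the pump is flipped to $I'$, the effect is
\[
[u\D]\,I\,[\D v]\ \to\ \D\,u\,I'\,v\,\D ,
\]
so that $u$ and $v$ join the pump. Up to reflections of the strip, the content is always one of the following: $0$, $2$ or $4$ B-edges; $x\K y$ with $\K$ odd; or $x\D\D\p\p y$. Here $x,y$ are B-edges. We act as in Table~\ref{tab:pump}, whose entries follow from~\eqref{eq:flips}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|}\hline
& Content & Action & New content\\ \hline
1 & empty & none & $uv$\\
2 & B-edges on both lines & flip as one tile & two B-edges fewer\\
3 & four B-edges on one line & park as one tile & $uv$\\
4 & an even pair of B-edges on one line & park & $uv$\\
5 & an odd pair of B-edges on one line & flip & $u\K v$\\
6 & $x\K y$; $x,y$ on the line of $\K$ & park $\{x,y\}$ and $\K$ & $uv$\\
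7 & $x\K y$; $x,y$ on the other line & park $\{x,y\}$, flip $\K$ & $u\p\p v$\\
8 & $x\K y$; $x,y$ on different lines & flip $\{x,y\}$ and $\K$ & $u\D\D\p\p v$\\
9 & $x\D\D\p\p y$ & flip $[x\D]$ and $[\D\p\p y]$ & $x\p\p y$\\ \hline
\end{tabular}
\caption{One step of a pump, up to reflections.}\label{tab:pump}
\end{table}

In rows 2 and 9 the word $I'$ begins and ends with $\D$. We take these two edges as the new rungs of the pump, and $u,v$ remain simple cells. Thus a pump works indefinitely, and it consumes at most one cell on each side per step. In rows 6 and 7 a closed side of $\K$ faces an open side of its neighbor $\{x,y\}$, so the pair $\{x,y\}$ is even.

\smallskip\noindent\textbf{Constructing a pump.}
Call a simple cell \emph{good} if one of the next two cells on its right lies on the same line as it does. Away from the right end of a run, one of any two consecutive cells is good. Consider a good cell, say $\p$, followed by simple cells $x,y$. In the first step it takes both its rungs and becomes $\p\p\m$. In the second and third steps, all the cells involved take their left rungs. The second step is
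\[
[\D\m][\p\p][\D x][\D y]\ \to\ \m\,\D\,\K x\,\D\,y\,\D .
\]
In the third step, $\K$ is a tile and $x$ forms a tile with the rung to the left of $\K$.
\begin{itemize}
\item If $x=\p$, these two tiles flip to an edge enclosing $\p\p$, followed by a rung. The enclosing edge and $\p\p$ form a triple on six consecutive points, and they are the whole content of a cell.
\item If $x=\m$, then $y=\p$, and $[\D\m][\K][\D\p]\to\m\,\D\,\p\p\p\,\D$. Again a cell consists of a triple on six consecutive points.
\end{itemize}
Park this triple. The cell becomes empty, and it is a new pump.

\smallskip\noindent\textbf{One step.}
Between two consecutive pumps there is exactly one ripe run, say with $r$ cells. Choose in it a good cell with $r/\psi+O(1)$ cells on its right, and start a construction there. This cell takes both its rungs. All other cells between the two pumps take their left rung if they lie to its left, and their right rung otherwise. Every rung is then taken exactly once. The constructions started in the previous two steps lie to the left of the chosen cell, so they proceed as described.

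Each cell of a stub takes its rung on the side of the pump. After the step, the left stub begins with $\D b\D b\D$. Park the prefix $[\D b\D]$ or $[\D b][\D b\D]$, whichever leaves the stub exactly two cells shorter than before the step. Treat the right stub symmetrically. Thus the stubs have ten cells each after $T$ steps.

\smallskip\noindent\textbf{Lengths of the runs.}
We have $1=\psi^{-1}+\psi^{-3}$. Hence a ripe run of $r$ cells gives rise to two runs. The right one is ripe one step later and then has $r\psi^{-1}+O(1)$ cells. The left one is ripe three steps later and then has $r\psi^{-3}+O(1)$ cells. By induction, a run that is ripe after $t$ steps has $r_0\psi^{-t}+O(1)$ cells. The error stays below an absolute constant, because an inherited error is multiplied by at most $\psi^{-1}<1$. Any other run becomes ripe within two steps, and meanwhile its length changes by $O(1)$.

For large $A$, all runs therefore have at least $100$ cells throughout, which leaves room for all the choices above. After $T$ steps, all runs have $O(1)$ cells.

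\smallskip\noindent\textbf{The final tiling.}
Take the parked tiles together with the tiles that would be used in step $T+1$. They all have bounded size. Call a parked tile \emph{lateral} if it lies on one line. There is a triple $[\D b\D]$ in each parked prefix or suffix and in each ripe run. These triples cut the strip into portions, each containing $O(1)$ non-lateral tiles. A chain lies in a single pocket of each triple, so it contains $O(1)$ non-lateral tiles.

Apart from at most two pairs parked at the start, the only odd lateral pairs are the blocks $\K$ from row~6. Such a block is a neighbor of the pair $\{x,y\}$, which is not plain because it has points behind both its open sides. So the block can only be an end tile of a chain. Hence a chain has $O(1)$ odd tiles. Even and odd tiles alternate along a chain, so it has $O(1)$ tiles altogether.
\end{proof}

\subsection{Shortening all chains (proof of Proposition~\ref{prop:short})}\label{sec:short}

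For $k<100$ there is nothing to prove. Otherwise, by Lemma~\ref{lem:gather}, we may assume that some tile has size at least $5$ and that the complexity is still $O(1)$. Each maximal chain touches a non-plain tile, so there are $O(1)$ maximal chains. Call a maximal chain \emph{long} if it has at least $n_0+10$ tiles, where $n_0$ is large enough for Lemma~\ref{lem:melt}. If none is long, we are done.

Removing five tiles from each end of a long chain leaves its \emph{core}. The tiles outside the cores fall into $O(1)$ maximal connected families, the \emph{clusters}. Each cluster has size at least $10$ and at most $O(1)$.

We first turn every cluster into a single tile. The cluster with the large tile is regular by Theorem~\ref{thm:aam}(2), so Observation~\ref{obs:finite} turns it into a ring in an even number of steps. Suppose that a cluster $Q$ is already a single tile and that a core joins it to an untreated cluster $W$. By Observation~\ref{obs:finite}, we can choose the type of $Q$ freely, in an even number of steps. So we may assume that $Q$, the core and the first tile of $W$ form a track. Lemma~\ref{lem:remote} then turns $W$ into a single tile. After $O(1)$ repetitions all clusters are single tiles, and the cores are unchanged.

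Now each core touches a large tile. Apply Lemma~\ref{lem:remote} in the same way to the two groups of five tiles required by Lemma~\ref{lem:melt}, beginning with the farther group. The first and fifth tiles of a group have the same type, so each group becomes a tile $[\D S]$, as required. So far we have used $O(1)$ steps.

Finally, apply Lemma~\ref{lem:melt} to all cores in parallel. This takes at most $\log_\psi k$ steps. In the resulting tiling, a plain tile lying in a core is also plain in the tiling of that core. Different cores do not touch, and only $O(1)$ tiles lie outside the cores. Hence every chain has $O(1)$ tiles. \hfill\qed

\medskip
This completes the proofs of Theorems~\ref{thm:diam} and~\ref{thm:ring}.

\section{Random matchings and open problems}\label{sec:conc}

\subsection{Typical distances (proof of Theorem~\ref{thm:random})}

Let $M,N$ be independent and uniformly random. By Theorem~\ref{thm:aam}(4), both are regular with probability $1-o(1)$. We use the estimate $C_k\sim4^k/\sqrt{\pi k^3}$.

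Deleting from a ladder of length $n$ all edges except its first rung leaves a matching of size $k-2n$. The original matching is recovered from the remaining rung with an orientation, the sequence $b_1,\dots,b_n$, and a rotation of the labels. Hence
\[
\Pr(\lambda(M)\ge n)\le 4k^2\,2^n\,C_{k-2n}/C_k=O(k^{7/2}\,8^{-n}).
\]
Thus $\lambda(M),\lambda(N)\le2\log_2k$ with probability $1-o(1)$. Theorem~\ref{thm:ring} gives the upper bound.

For the lower bound, let $n$ be the largest odd integer such that $s=4n+2\le\frac18\log_2k$. Let $M_0,N_0$ be the two matchings of size $s$ with crossing ladders of length $n$ constructed in Section~\ref{sec:lower}. Choose $\lfloor k/s\rfloor$ disjoint arcs of $2s$ points in $X$. Let $E_i$ be the event that $M$ and $N$ induce $M_0$ and $N_0$, respectively, on the $i$th arc. For $i\ne j$,
\[
\Pr(E_i)=\Bigl(\frac{C_{k-s}}{C_k}\Bigr)^2\sim16^{-s}\ge k^{-1/2},\qquad
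\Pr(E_i\cap E_j)=\Bigl(\frac{C_{k-2s}}{C_k}\Bigr)^2\sim16^{-2s}.
\]
The expected number of events that occur tends to infinity, and its variance is of smaller order than the square of this expectation. By Chebyshev's inequality, some $E_i$ occurs with probability $1-o(1)$. Corollary~\ref{cor:cross} then bounds the distance from below by $2\log_\psi n-O(1)=2\log_\psi\log k-O(1)$. \hfill\qed

\subsection{Summary and open problems}

We have determined the diameter, the radius and the typical distance in the big component of $\dcm_k$, each up to an additive constant. We made no attempt to optimize these constants. Two further questions remain open.

\begin{enumerate}
\item \textbf{Arbitrary pairs.} Theorem~\ref{thm:ring} estimates the distance from a matching to the rings. Is there a similar formula for the distance between any two regular matchings? It would have to account for ladders that the two matchings share and for ladders that cross.
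\item \textbf{General position.} Our arguments use convexity throughout, and they do not settle the connectivity question for general point sets raised in~\cite{aam}. Does every component of the disjoint compatibility graph of $2k$ points in general position have diameter $O(\log k)$?
\end{enumerate}

\end{document}
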